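# Isotopy versus PL isotopy in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolfsen asked whether PL links that are isotopic, that is, homotopic through topological embeddings, must be PL isotopic. We show that the answer is negative for links of $n$-spheres in $S^{n+2}$ for every $n\ge 3$.

- The isotopy class of *every* PL link with at least two components contains infinitely many PL isotopy classes.
- In particular, some locally flat link with two unknotted components is isotopic to the unlink but not PL isotopic to it.
- The isotopies pass through just one link that is not PL, and that link is PL away from one point.

The isotopies shrink a continuum of trivial shape, built from an inverse sequence of groups that fails the Mittag-Leffler condition. The classical case $n=1$ and the case $n=2$ are not settled here.

**Contents**

1. Introduction
   - A. Motivation
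   - B. Basic notions and the main result
   - C. Comparison with literature
   - D. Synopsis
2. An invariant of PL isotopy
3. Some groups
4. Shrinking
5. Surgery
6. Conclusion

## 1. Introduction

### A. Motivation

The first motivation given in Melikhov's memoir on Steenrod homotopy [Me1] is a pair of problems of Rolfsen [R1], [R2]. The second of these asks whether topological isotopy identifies any PL links that PL isotopy keeps apart. It was posed for circles in $S^3$, and in [Me1] it is related to the completeness of finite type invariants and to an obstruction of $\lim^1$ type.

The question makes sense for spheres of any dimension and codimension. In codimension at least three the answer is affirmative, by the approximation theorems of Miller [Mr] and Edwards [E]. In codimension two it is affirmative for knots, since the Alexander trick makes every PL knot PL isotopic to the unknot. This paper treats links in codimension two.

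### B. Basic notions and the main result

Throughout, $d=n+2$. A *link* is a topological embedding $L\colon S^n\sqcup\dots\sqcup S^n\to S^d$. We also write $L$ for its image, and put $\pi(L)=\pi_1(S^d\setminus L)$. PL links need not be locally flat.

An *isotopy* is a homotopy through links. A *PL isotopy* is an isotopy that is PL as a homotopy. It need not be ambient, and all of its levels are PL links.

A *meridian* of a PL link is the boundary of a small $2$-disk that meets the link transversally in one interior point of an $n$-simplex. It is oriented so as to have linking number $+1$, and is joined to the basepoint by any path.

**Theorem 1.1.** *Let $L$ be a PL link in $S^{n+2}$, $n\ge 3$, with at least two components. There exist PL links $L^0,L^1,L^2,\dots$ with the following properties.*

*(a) Each $L^r$ is isotopic to $L$. All levels of the isotopy but one are PL links, and the remaining level is PL on the complement of one point.*

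*(b) Any PL link is isotopic through PL links to at most finitely many of the $L^r$. In particular, the $L^r$ represent infinitely many PL isotopy classes.*

*(c) If $L$ is locally flat, so is $L^r$. Deleting the first component from both $L$ and $L^r$ leaves ambient isotopic links, and the same holds for the second component.*

**Corollary 1.2.** *For each $n\ge3$ there is a locally flat PL link in $S^{n+2}$ with two unknotted components that is isotopic to the unlink but not PL isotopic to it.*

Here is the idea. A PL isotopy can destroy a subgroup of $\pi(L)$ that is normally generated, within itself, by a meridian $x$. This happens when a local knot is pulled tight. A topological isotopy needs less, namely a suitable chain of finitely presented groups $G_0\supset G_1\supset\dots$ containing $x$, in which each $G_{k+1}$ lies in the normal closure of $x$ in $G_k$. A loop carried by all the $G_k$ can then be shrunk to a point of the link. The normal closure condition need not pass to the intersection of the chain, and the counterexamples come from this failure.

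### C. Comparison with literature

Milnor [Mi1] showed that the nilpotent quotients of the link group are isotopy invariants. Rolfsen [R3] obtained further invariants by localizing Alexander modules so as to ignore local knots. The invariant of §2 ignores local knots in a non-abelian way.

For $n=1$ the closest result is Melikhov's theorem [Me2] that isotopic PL links are PL isotopic to a pair of links that finite type invariants cannot distinguish. Rolfsen's other problem is studied in [Me3]. Siebenmann and Sondow [SS] found homeomorphic but combinatorially distinct PL knots, but these are PL isotopic, like all PL knots. I know of no earlier pair of PL links of spheres, in any dimension, that are isotopic but not PL isotopic.

Several ingredients are classical. The wild point resembles that of Fox's remarkable curve [F]. The nested neighborhoods are related to the quasi-isotopies of Melikhov and Repovš [MR]. The realization of groups by handles and the plus construction go back to Kervaire [K1], [K2]. The estimate in Lemma 3.3(b) follows an idea of Linnell [Li]. The new part consists of the groups of §3 and their use in §4.

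### D. Synopsis

In §2 we attach to a PL link a class of quotients of its group, and show that this class is locally constant (2.2). In §3 we construct finitely presented groups with an endomorphism that moves them into the normal closure of one generator while fixing a perfect subgroup (3.2). The invariant of §2 detects that subgroup (3.3).

In §4 we iterate the endomorphism geometrically. This encloses the perfect subgroup in a continuum that meets the link in one point and can be shrunk (4.1, 4.2). In §5 we realize the groups by links, and undo the realization by a surgery inside the continuum (5.2). Theorem 1.1 is deduced in §6.

We use [RS] for PL topology and [Se] for groups acting on trees.

## 2. An invariant of PL isotopy

In this section $n\ge 2$.

Call an element $g$ of a group $\Gamma$ *unknotted* if $\langle g\rangle$ is the only subgroup $S\ni g$ that coincides with the normal closure of $g$ in $S$. Conjugates of an unknotted element are unknotted.

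For a PL link $L$, let $\mathcal G(L)$ be the class of groups $\Gamma$ that admit an epimorphism $\pi(L)\to\Gamma$ sending all meridians to unknotted elements.

**Lemma 2.1** (cf. Kervaire [K1]). *If a PL $n$-sphere $K$ lies in the interior of a simply connected PL $d$-manifold $U\subset S^d$, then $\pi_1(U\setminus K)$ is normally generated by any one meridian of $K$.*

*Proof.* A generic null-homotopy in $U$ meets $K$ transversally in finitely many interior points of $n$-simplices. So the meridians generate the group. Off its $(n-2)$-skeleton, $K$ is connected and locally flat. So all meridians are conjugate. ∎

**Theorem 2.2.** *If $L$ is a PL link, then $\mathcal G(L')=\mathcal G(L)$ for all PL links $L'$ sufficiently $C^0$-close to $L$. Hence $\mathcal G$ is invariant under isotopy through PL links.*

*Proof.* Choose disjoint regular neighborhoods $U_i$ of the components $L_i$, and let $E$ be the closure of the complement of their union. Each $U_i$ is simply connected. Since $U_i\setminus L_i$ deformation retracts onto $\partial U_i$, the latter is connected, and the homomorphism
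$$\ell_i=\operatorname{lk}(\,\cdot\,,L_i)\colon\pi_1(\partial U_i)\to\mathbb Z$$
is onto. Join each $\partial U_i$ to the basepoint by a path in $E$.

Let $L'$ be any PL link such that each $L'_i$ lies in $\operatorname{Int}U_i$ and is homotopic to $L_i$ there. Then $\operatorname{lk}(\,\cdot\,,L'_i)$ restricts to $\ell_i$ on $\partial U_i$. By van Kampen's theorem, $\pi(L')$ is the pushout of $\pi_1(E)$ and the groups $\pi_1(U_i\setminus L'_i)$ along the groups $\pi_1(\partial U_i)$.

Suppose that an epimorphism $\pi(L')\to\Gamma$ sends a meridian in $U_i\setminus L'_i$ to an unknotted element $g_i$, for each $i$. By Lemma 2.1 the image of $\pi_1(U_i\setminus L'_i)$ is $\langle g_i\rangle$. The restriction to this group therefore factors through its abelianization, which is generated by the meridian. So the restriction is $\gamma\mapsto g_i^{\operatorname{lk}(\gamma,L'_i)}$.

As $\ell_i$ is onto, we obtain an epimorphism $\pi_1(E)\to\Gamma$ whose restriction to each $\pi_1(\partial U_i)$ is $\gamma\mapsto g_i^{\ell_i(\gamma)}$, with $g_i$ unknotted. Conversely, every such epimorphism extends over $\pi(L')$ by the linking number formula, and the extension sends meridians to conjugates of the $g_i$.

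This description of $\mathcal G(L')$ does not involve $L'$, and it applies in particular to $L'=L$. ∎

## 3. Some groups

If an automorphism $\sigma$ acts on a group $M$, we write $[M,\sigma]$ for the subgroup generated by all $m^{-1}\sigma(m)$. We use the same notation for a group of automorphisms. This subgroup is normal, and $M/[M,\sigma]$ is the quotient of $M\rtimes\langle\sigma\rangle$ by the normal closure of $\sigma$.

Let $Q=SL_2(\mathbb F_8)$. It is a non-abelian simple group with $H_2(Q)=0$ [A]. Fix an involution $t\in Q$.

Write the symmetric group $S_4$ as $V\rtimes S_3$, where $V=\{1,v_1,v_2,v_3\}$ is the Klein four-group. Embed $V$ in $P=Q\times Q\times Q$ by
$$v_1=(1,t,t),\qquad v_2=(t,1,t),\qquad v_3=(t,t,1).$$
Then $V$ normally generates $P$. The $i$th projection $P\to Q$ sends $v_i$ to $1$ and the other two involutions of $V$ to $t$.

Put $\Delta=S_4*_VP$, and let $N$ be the normal closure of $P$ in $\Delta$. Then $\Delta=N\rtimes S_3$.

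**Lemma 3.1.** *(a) $N$ is finitely presented and perfect, and $[N,S_3]=N$.*

*(b) Let $\sigma\in S_3$ be a transposition and $M\subset N$ a $\sigma$-invariant subgroup with $[M,\sigma]=M$. Then $M=1$.*

*Proof.* (a) The group $N$ has index $6$ in $\Delta$ and is generated by conjugates of the perfect group $P$. Killing $S_3$ in $\Delta$ kills $S_4$, hence $V$, hence $P$. Thus $N/[N,S_3]=1$.

(b) By hypothesis, $S=M\langle\sigma\rangle$ is the normal closure of $\sigma$ in $S$. Let $w$ be the involution in $V$ that commutes with $\sigma$, and let $T$ be the Bass–Serre tree of $\Delta$.

The quotient of $T$ by $N\langle\sigma\rangle$ is a tripod. It presents $N\langle\sigma\rangle$ as the amalgam, along $V$, of $V\langle\sigma\rangle$ and the three groups $gPg^{-1}$ with $g\in S_3$ even.

Map $V\langle\sigma\rangle$ onto $\langle t\rangle$ with kernel $\langle w,\sigma\rangle$. Map each $gPg^{-1}$ to $Q$ by the projection that kills $w$. These maps agree on $V$, so they define a homomorphism $N\langle\sigma\rangle\to Q$. It kills $\sigma$, and therefore all of $S$. Hence $S\cap V\subset\langle w\rangle$, and
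$$S\cap S_4=(S\cap V)\times\langle\sigma\rangle .$$

Now present $S$ by the graph of groups $S\backslash T$. One vertex group is $S\cap S_4$. All edge groups at that vertex equal $S\cap V$, because $V$ is normal in $S_4$. Killing $\sigma$ replaces this vertex group by $S\cap V$ and leaves all edge homomorphisms injective.

The new graph of groups has trivial fundamental group. So the graph is a tree and all the new vertex groups are trivial. It follows that $S=\langle\sigma\rangle$, and $M=1$. ∎

Let $F$ be the free group on $x,y$. A *shrinkable extension* of $F$ is a finitely presented group $G=H\rtimes F$, together with an endomorphism $\varphi$ of $G$ and a subgroup $\Pi\subset H$, such that

(i) $H_1(H)=H_2(H)=0$;

(ii) $H$ lies in the normal closure of $x$, and also in that of $y$;

(iii) $\varphi(x)=x$, and $\varphi(y)$ is conjugate to $x$;

(iv) $\Pi$ is finitely generated, perfect and pointwise fixed by $\varphi$, and its normal closure in $G$ is $H$.

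By (ii), $x$ and $y$ normally generate $G$. By (i) and the Hochschild–Serre spectral sequence, $H_1(G)$ is free abelian on $x,y$, and $H_2(G)=0$.

To obtain examples, let $\tilde N\to N$ be the universal central extension [Mi2; §5]. The group $\tilde N$ is finitely presented, and $H_1(\tilde N)=H_2(\tilde N)=0$. The action of $S_3$ lifts uniquely to $\tilde N$. The first factor $Q\subset P\subset N$ lifts to a subgroup of $\tilde N$, since $H_1(Q)=H_2(Q)=0$.

Let $F$ act on $N$ and $\tilde N$ through $x\mapsto(12)$, $y\mapsto(23)$. Let $J_1,J_2,\dots$ be copies of $Q\times Q$, each containing $Q$ as the diagonal. Set
$$G^r=(\tilde N\rtimes F)*_QJ_1*_Q\dots*_QJ_r,\qquad r\ge0 .$$

**Lemma 3.2.** *Each $G^r$ is a shrinkable extension of $F$.*

*Proof.* Let $\Pi$ be generated by $\tilde N$ and the $J_i$, and let $H$ be its normal closure. Both groups are perfect, $\Pi$ is finitely generated, and $G^r=H\rtimes F$.

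The group $H$ acts on the Bass–Serre tree of $G^r$. Its vertex stabilizers are conjugates of $\tilde N$ and the $J_i$, which have $H_2=0$. Its edge stabilizers are conjugates of $Q$, which has $H_1=0$. The Mayer–Vietoris sequence gives $H_2(H)=0$, proving (i).

By Lemma 3.1(a), the perfect group $\tilde N/[\tilde N,S_3]$ is an image of the center of $\tilde N$, so it is trivial. The normal closure of either $x$ or $y$ meets $\tilde N$ in an $S_3$-invariant normal subgroup. This subgroup contains $[\tilde N,\sigma]$ for one transposition $\sigma$, hence for all three, and so it equals $\tilde N$. Since the diagonal normally generates $Q\times Q$, we get (ii).

Put
$$\varphi(x)=x,\qquad \varphi(y)=(xy)\,x\,(xy)^{-1}.$$
The relation $xyx=yxy$ holds in $S_3$, so $\varphi(y)$ and $y$ act on $\tilde N$ in the same way. Thus $\varphi$ extends to $G^r$ by the identity on $\tilde N$ and on the $J_i$. This proves (iii) and (iv). ∎

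Now let $L$ be a PL link with $\mu\ge2$ components, $n\ge2$, and let $\pi=\pi(L)$. Choose one meridian for each component, and call the first two $x$ and $y$. The choice defines a homomorphism from the free group $F_\mu\supset F$ to $\pi$.

By Alexander duality this homomorphism induces an isomorphism on $H_1$, and $H_2(\pi)=0$. By Stallings' theorem [St2] it induces isomorphisms on the quotients by all terms $\gamma_k$ of the lower central series. Hence
$$\bar\pi=\pi\Big/\bigcap_k\gamma_k\pi$$
contains $F_\mu$ and is residually torsion-free nilpotent. In particular, roots in $\bar\pi$ are unique when they exist. Set
$$\Gamma^0=\bar\pi*_F(N\rtimes F),\qquad \Gamma^r=\Gamma^0*_QJ_1*_Q\dots*_QJ_r .$$
There is an evident epimorphism $\pi*_FG^r\to\Gamma^r$.

**Lemma 3.3.** *(a) The meridians of $L$ are unknotted in $\Gamma^r$.*

*(b) Every generating set of $\Gamma^r$ has at least $r\,(|Q|^{-1}-|Q|^{-2})$ elements.*

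*Proof.* (a) Let $z$ be one of the chosen meridians, and let $S\ni z$ be a subgroup that equals the normal closure of $z$ in $S$. Note that

$(*)$ a free factor of $S$ that contains $z$ is all of $S$.

Suppose first that $r=0$. The image of $S$ under the retraction $\Gamma^0\to\bar\pi$ has cyclic abelianization, so its lower central series stabilizes at the second term. Being residually nilpotent, this image is abelian, and hence equals $\langle z\rangle$.

Thus $S\subset K\rtimes\langle z\rangle$, where $K$ is the kernel of the retraction. The group $K$ is the free product of the groups $gNg^{-1}$, one for each coset $gF\in\bar\pi/F$.

Suppose that $z^k$, $k\ne0$, fixes a coset $gF$. Then $u=g^{-1}z^kg$ lies in $F$ and is conjugate to $z^k$ in every nilpotent quotient of $F_\mu$. Non-conjugate elements of a free group remain non-conjugate in some finite $p$-group quotient [LS; I.4.8]. So $u$ is conjugate to $z^k$ in $F_\mu$.

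Abelianizing shows that $z\in\{x,y\}$. Retracting $F_\mu$ onto $F$ shows that $u=h^{-1}z^kh$ for some $h\in F$. By uniqueness of roots, $g^{-1}zg=h^{-1}zh$. Therefore $z$ itself fixes $gF$, and it acts on $gNg^{-1}\cong N$ as a transposition.

So every orbit of $\langle z\rangle$ in $\bar\pi/F$ is either a point or infinite. Let $K_0$ be the free product of the factors at the fixed cosets. Let $K_1$ be the free product of one factor from each infinite orbit. Then
$$K\rtimes\langle z\rangle=(K_0\rtimes\langle z\rangle)*K_1 .$$
By the Kurosh theorem and $(*)$, $S\subset K_0\rtimes\langle z\rangle$. Hence $S=M\rtimes\langle z\rangle$, where $M\subset K_0$ and $[M,z]=M$.

The projection of $K_0$ onto each of its factors commutes with $z$, so it kills $M$ by Lemma 3.1(b). Thus $M$ meets all conjugates of the factors trivially, and is free by the Kurosh theorem.

On $H_1(M;\mathbb Z/2)$ the operator $z-1$ is surjective. Its square is zero, because $z^2$ acts trivially on $K_0$. So $H_1(M;\mathbb Z/2)=0$, and $M=1$.

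Now let $r$ be arbitrary. The first projections $J_i\to Q$ define a retraction $\Gamma^r\to\Gamma^0$. By the case just proved, it maps $S$ onto the torsion-free group $\langle z\rangle$. It is injective on each conjugate of $Q$, so $S$ meets these conjugates trivially.

Hence $S$ acts on the Bass–Serre tree of $\Gamma^r$ with trivial edge stabilizers, and $S\cap\Gamma^0$ is a free factor of $S$. By $(*)$, $S\subset\Gamma^0$, and so $S=\langle z\rangle$.

(b) Let $\mathcal H=\ell^2(\Gamma^r)$. For a finite subgroup $B$, the space $\mathcal H^B$ of vectors fixed by left translation by $B$ is a right Hilbert $\Gamma^r$-module of von Neumann dimension $1/|B|$ [Lü; Ch. 1].

Take vectors $\xi_i\in\mathcal H^Q\ominus\mathcal H^{J_i}$, $i=1,\dots,r$. The cocycles $g\mapsto g\xi_i-\xi_i$ on the $J_i$ vanish on $Q$. Together with the zero cocycle on $\Gamma^0$ they define a cocycle $\Gamma^r\to\mathcal H$, which is zero only if all the $\xi_i$ are zero.

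Evaluating this cocycle on $k$ generators gives a bounded, injective, right equivariant operator
$$\bigoplus_{i=1}^r\big(\mathcal H^Q\ominus\mathcal H^{J_i}\big)\to\mathcal H^k .$$
Comparing dimensions proves the assertion. ∎

## 4. Shrinking

From now on $n\ge3$, so $d\ge5$. Let $(G,\varphi,\Pi)$ be a shrinkable extension of $F$.

Choose generators $a_1,\dots,a_m$ of $\Pi$, and express each $a_i$ as a product $c_i$ of commutators of words in them. The $2$-complex $A$ of the presentation $\langle a_1,\dots,a_m\mid a_i=c_i\rangle$ is acyclic. It comes with a homomorphism $\pi_1(A)\to G$ whose image is $\Pi$.

**Theorem 4.1.** *Let $L$ be a PL link, and let $\psi\colon G\to\pi(L)$ be a homomorphism sending $x$ to a meridian. There exist a PL embedding $A\subset S^d\setminus L$ and a compactum $C\supset A$ such that*

*(a) the embedding induces $\pi_1(A)\to G\to\pi(L)$, up to conjugation;*

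*(b) $C\cap L$ is a single point;*

*(c) $S^d\setminus C$ is PL homeomorphic to $\mathbb R^d$.*

*Proof.* We first realize $\varphi$ by a suitable map. Extend $A\vee S^1_x\vee S^1_y$ to a finite presentation complex $Y$ of $G$, with PL attaching maps. By (iii) and (iv), $\varphi$ is induced by a map $f\colon Y\to Y$ that is the identity on $A\vee S^1_x$.

We may arrange that $f$ is zero on $H_2(Y)$. Indeed, since $A$ is acyclic, $H_2(Y)=H_2(Y,A)$ is a direct summand of the cellular chain group $C_2(Y,A)$. So $f_*$ extends to a homomorphism $\theta\colon C_2(Y,A)\to H_2(Y)$. Since $H_2(G)=0$, all of $H_2(Y)$ is spherical. Alter $f$ on each $2$-cell $e$ outside $A$ by a sphere representing $-\theta(e)$. The new map is zero on $H_2(Y)$.

Attach disks along $S^1_x$ and $S^1_y$ to obtain
$$Y'=Y\cup D_x\ \subset\ \hat Y=Y\cup D_x\cup D_y .$$
The polyhedron $\hat Y$ is simply connected by (ii). Also $H_2(\hat Y)=H_2(Y)$, since $x$ and $y$ are independent in $H_1(Y)$.

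By (iii), $f|_{S^1_y}$ is null-homotopic in $Y'$. So $f$ extends to a map $\hat f\colon\hat Y\to Y'$ that is the identity on $A\cup D_x$. Regarded as a self-map of $\hat Y$, it is zero on $H_2$, and hence also on $H^2(\hat Y)=\operatorname{Hom}(H_2(\hat Y),\mathbb Z)$.

Next we iterate $\hat f$ inside $S^d$. Realize $\psi$ by a map $Y\to S^d\setminus L$. After a homotopy it extends to a map $e_0\colon Y'\to S^d$ that takes $D_x$ onto a small meridian disk, meeting $L$ in one point $p$. By general position we may assume that $e_0$ is a PL embedding on $A\cup D_x$. This gives the embedding in (a).

Put $U_0=S^d$. For $k\ge1$ we construct PL embeddings $e_k\colon\hat Y\to S^d$ and regular neighborhoods $U_k$ of their images such that

1. $e_k=e_0$ on $A\cup D_x$, and $e_k(Y)\cap L=\varnothing$;
2. $U_k\subset\operatorname{Int}U_{k-1}$, and $e_k$ is homotopic to $e_{k-1}\hat f$ in $U_{k-1}$;
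3. $U_k\cap L$ lies in the open $\frac1k$-neighborhood of $p$.

Suppose that $e_{k-1}$ is given. The map $e_{k-1}\hat f$ agrees with $e_0$ on $A\cup D_x$ and sends $Y$ into $S^d\setminus L$. Its image lies in $e_{k-1}(Y')$, which meets $L$ only at $p$.

Since $d>2\dim\hat Y$, this map can be approximated arbitrarily closely, relative to $A\cup D_x$, by a PL embedding $e_k$. A sufficiently close approximation and a sufficiently thin $U_k$ satisfy 1–3.

Let $C=\bigcap U_k$. It contains $e_0(A\cup D_x)$, and $C\cap L=\{p\}$. This proves (b).

For (c) we use Stallings' theorem [St1]: a contractible open PL manifold of dimension $d\ge5$ that is simply connected at infinity is PL homeomorphic to $\mathbb R^d$.

Each $U_k$ is simply connected. For $l>k$, the set $U_l$ is a regular neighborhood of a polyhedron of codimension at least $3$ in $\operatorname{Int}U_k$. So $\operatorname{Int}U_k\setminus U_l$ is connected and simply connected. Passing to the union over $l$ gives the same for $\operatorname{Int}U_k\setminus C$. Thus $S^d\setminus C$ is simply connected, and simply connected at infinity.

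By condition 2, the reduced Čech cohomology of $C$ is the direct limit of copies of $\tilde H^*(\hat Y)$ under $\hat f^*$. This limit is zero. By Alexander duality $S^d\setminus C$ is acyclic, hence contractible. ∎

**Remark.** The inverse sequence $\dots\xrightarrow{\varphi}G\xrightarrow{\varphi}G$ must fail the Mittag-Leffler condition if the construction is to be of use. Indeed, $\varphi^{k+1}(G)$ lies in the normal closure of $x$ in $\varphi^k(G)$. If these images stabilized, the stable image would contain $\Pi$ and would be normally generated, within itself, by $x$. Every homomorphism sending $x$ to an unknotted element would then kill the perfect group $\Pi$. So for the groups $G^r$ the sequence has nontrivial $\lim^1$, by Lemma 3.3(a) above and [Me1; Lemma 3.3].

Fix an orientation preserving PL identification of $\mathbb R^d$ with $S^d\setminus\{\infty\}$. For an open embedding $j\colon\mathbb R^d\to S^d$, let $c_j\colon S^d\to S^d$ be the continuous map that equals $j^{-1}$ on $j(\mathbb R^d)$ and sends all other points to $\infty$. The next lemma is the usual shrinking of a cellular set.

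**Lemma 4.2.** *Let $j\colon\mathbb R^d\to S^d$ be an orientation preserving PL embedding, and let $L$ be a PL link with exactly one point outside $j(\mathbb R^d)$. Then $c_jL$ is a link that is PL away from that point. There is an isotopy from $L$ to $c_jL$ all of whose levels except the last are PL.*

*Proof.* The first assertion is clear.

Let $B_k=[-k,k]^d$. The closure of the complement of a PL $d$-ball in $S^d$ is a PL ball. So $j^{-1}|_{j(B_k)}$ extends to a PL homeomorphism $g_k$ of $S^d$.

As $g_1$ preserves orientation, it is PL isotopic to the identity. By the Alexander trick, $g_k$ is PL isotopic to $g_{k+1}$ relative to $j(B_k)$. Perform these isotopies one after another, obtaining PL homeomorphisms $h_t$, $t\in[0,1)$.

Once $g_k$ has been reached, $h_t$ agrees with $c_j$ on $j(B_k)$, and both maps send the rest of the sphere into $S^d\setminus B_k$. The diameter of this last set tends to zero. So $h_t\to c_j$ uniformly as $t\to1$, and $h_tL$ extends to the required isotopy. ∎

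## 5. Surgery

Let $E$ be a compact connected spin PL $d$-manifold. We consider manifolds $W$ obtained from $E\times I$ by attaching handles of index at most $3$ to the interior of $E\times\{1\}$. We call the manifold that replaces $E\times\{1\}$ the *upper end* of $W$.

**Lemma 5.1.** *(a) Every space obtained from $E$ by attaching finitely many cells of dimensions $1$, $2$, $3$ is homotopy equivalent, relative to $E$, to such a $W$, with one handle for each cell.*

*(b) The inclusion of the upper end $E'$ in $W$ induces an isomorphism on $\pi_1$.*

*(c) Suppose that $\pi_1(E)\to\pi_1(W)$ is an isomorphism, and that the handle complex of $(W,E)$ over $\mathbb Z[\pi_1(E)]$ is acyclic with zero Whitehead torsion. Then there is an orientation preserving PL homeomorphism $E'\to E$ that is the identity on the boundary.*

*Proof.* (a) Attach the $1$-handles orientably. Attach the $2$-handles along embedded circles, with framings for which the spin structure extends.

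The dual handles so far have index at least $d-1\ge4$. So the attaching maps of the $3$-cells can be pushed into the upper end. By general position they can be made disjoint embeddings there. Their normal bundles are trivial, since the upper end is spin and the codimension is at least $3$.

(b) All dual handles have index at least $d-2\ge3$.

(c) By (b) and duality, $W$ is an $s$-cobordism relative to the boundary. It has dimension at least $6$, so the $s$-cobordism theorem applies. ∎

**Theorem 5.2.** *Let $G$ be a shrinkable extension of $F$. Let $L$ be a PL link in $S^d$ with group $\pi$, and let $F\to\pi$ send $x,y$ to meridians of the first two components. There is a PL link $L_G$ with*
$$\pi(L_G)\cong\pi*_FG ,$$
*whose meridians correspond to the conjugates of the meridians of $L$, and which satisfies assertions (a) and (c) of Theorem 1.1.*

*Proof.* **Construction of the link.** Let $Y$ be a finite presentation complex of $G$ containing $Z=S^1_x\vee S^1_y$. Its covering $Y_H$ corresponding to $H$ has $H_1=0$, and the preimage of $Z$ in it is a tree.

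So the boundary map $C_2(Y,Z;\mathbb ZF)\to C_1(Y,Z;\mathbb ZF)$ is onto. Its kernel $H_2(Y_H)$ is a finitely generated stably free $\mathbb ZF$-module. After wedging $Y$ with some $2$-spheres we may assume that it is free. It consists of spherical classes, since $H_2(H)=0$.

Attaching $3$-cells along a basis gives a finite complex $X$ with $\pi_1(X)=G$ for which
$$C_*=C_*(X,Z;\mathbb ZF)$$
is acyclic. Since $\operatorname{Wh}(F)=0$ [St3], any complex induced from $C_*$ by a group homomorphism out of $F$ is acyclic with zero torsion.

Write $S^d=U\cup E$, where $U$ is a regular neighborhood of $L$ and $E$ is the exterior. Map $Z$ to $E$ by $x$ and $y$. Use Lemma 5.1(a) to realize $E\cup_ZX$ by a manifold $W$, with upper end $E'$. Then
$$\pi_1(E')\cong\pi_1(W)\cong\pi*_FG .$$

The manifold $W\cup(U\times I)$ is obtained from $S^d\times I$ by the same handles. It is simply connected, since $x$ and $y$ normally generate $G$. Its handle complex is induced from $C_*$. By Lemma 5.1(c), $\Sigma=U\cup E'$ is a PL sphere, which we identify with $S^d$ preserving orientation.

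Let $L_G$ be the link $L\subset U\subset\Sigma$. Its group and its meridians are as stated.

**Sublinks.** Clearly $L_G$ is locally flat if $L$ is. Delete the first or the second component, and add its neighborhood, times $I$, to $W$. This kills $x$ or $y$ in $\pi*_FG$, and hence kills $H$ by (ii).

The resulting cobordism therefore has the same fundamental group as its lower end, and its handle complex is induced from $C_*$. By Lemma 5.1(c), the remaining sublinks of $L$ and $L_G$ differ by an orientation preserving PL homeomorphism of $S^d$. So they are ambient isotopic.

**Undoing the construction near $A$.** Apply Theorem 4.1 to $L_G$ and the homomorphism $G\to\pi*_FG$. We obtain $A\subset C\subset\Sigma$. Making $U$ thinner only adds a collar to $E$, $E'$ and $W$, so we may assume that $A\subset\operatorname{Int}E'$. Let $R\subset\operatorname{Int}E'$ be a regular neighborhood of $A$.

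Attach $2$-cells to $R$ along $a_1,\dots,a_m$. The result is simply connected. Since $R$ is acyclic, the second homology of the result is free on the new cells. Attach $3$-cells along spheres representing this basis.

Realize all these cells by handles on $R\times I$, using Lemma 5.1(a), and let $R'$ be the upper end. Attach the same handles to $W$ along $R\subset E'$. We obtain a cobordism $W^+$ from $E$ to
$$E''=(E'\setminus\operatorname{Int}R)\cup R' .$$

The new $2$-handles kill the normal closure of $\Pi$, so $\pi_1(W^+)=\pi$ by (iv). The handle complex of $(W^+,E)$ over $\mathbb Z\pi$ has a subcomplex induced from $C_*$. The quotient consists of the new $2$- and $3$-handles, and its boundary matrix is the identity. So the handle complex is acyclic with zero torsion.

Lemma 5.1(c) now gives an orientation preserving PL homeomorphism
$$\iota\colon(\Sigma\setminus\operatorname{Int}R)\cup R'\ \longrightarrow\ S^d$$
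that is the identity on $U$. Thus $\iota L_G=L$.

**The isotopy.** Since $R\setminus A$ is an open collar on $\partial R$, there is a PL homeomorphism $\eta\colon\Sigma\setminus A\to\Sigma\setminus R$ that is the identity on $U$.

By Theorem 4.1(c), there is an orientation preserving PL embedding $j\colon\mathbb R^d\to\Sigma$ with image $\Sigma\setminus C$. As $A\subset C$, the composition $j'=\iota\eta j$ is defined. It is also an orientation preserving PL embedding.

By Theorem 4.1(b), exactly one point of $L_G$ lies outside $j(\mathbb R^d)$. The embedding $\iota\eta$ carries $L_G$ to $L$ and $j$ to $j'$. So exactly one point of $L$ lies outside $j'(\mathbb R^d)$, and
$$c_jL_G=c_{j'}L .$$
By Lemma 4.2, both $L_G$ and $L$ are isotopic to this link through links that are PL until the last moment. The first isotopy followed by the reverse of the second is the one required. ∎

## 6. Conclusion

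*Proof of Theorem 1.1.* Let $L^r=L_{G^r}$ be the link given by Lemma 3.2 and Theorem 5.2. Assertions (a) and (c) are part of that theorem.

By Lemma 3.3(a), the epimorphism $\pi(L^r)=\pi*_FG^r\to\Gamma^r$ sends meridians to unknotted elements. So $\Gamma^r\in\mathcal G(L^r)$.

Suppose that a PL link $L'$ is isotopic to $L^r$ through PL links. By Theorem 2.2, $\Gamma^r$ is a quotient of the finitely generated group $\pi(L')$. By Lemma 3.3(b), this bounds $r$ in terms of $L'$. That proves (b). ∎

*Proof of Corollary 1.2.* Apply Theorem 1.1 to the two-component unlink. In this case $L^0$ already suffices. Its group is $\tilde N\rtimes F$, and $N\rtimes F\in\mathcal G(L^0)$.

On the other hand, the group $F$ of the unlink admits no epimorphism onto $N\rtimes F$. The composition $F\to N\rtimes F\to F$ would be an isomorphism, as $F$ is Hopfian, and this would force $N=1$. ∎

**Remark.** The hypothesis $n\ge3$ is used in §4 to embed $2$-complexes by general position and to recognize $\mathbb R^d$, and in §5 for the handle arguments. The results of §2 and §3 hold for $n=2$ as well. Theorem 1.1 does not decide Rolfsen's problem in $S^3$. It does show that an affirmative solution must use a feature of low dimensions, even for isotopies with a single wild point at a single moment.
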